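\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Fact}[Thrm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thrm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thrm]{Remark}

\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\title[Semistable sheaves over quasi-polarized surfaces]{Projective moduli spaces of semistable sheaves over quasi-polarized surfaces}
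\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Gieseker, Maruyama and Simpson from ample to big and nef line bundles on families of smooth surfaces. For every Chern character with nonconstant Hilbert polynomial, the semistable sheaves have a relative good moduli space which is projective over the base, even if the family of surfaces is not. These sheaves may have torsion along curves of degree zero, and we show that this cannot be avoided. We also extend Makarova's relative moduli space of slope stable sheaves to all dimensions and all Chern characters of positive rank, and prove that it is proper under her hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arguments that deform a surface together with a moduli space of sheaves on it, such as the approach of Marian and Oprea to Strange Duality \cite{MO}, lead to families in which the polarization degenerates to a \emph{quasi-polarization}, that is, a big and nef line bundle. Makarova \cite[Theorem~1.1]{Mak} constructed relative moduli spaces for such families. She assumes that, on every surface of the family, all slope semistable sheaves of the given Chern character are slope stable. She concludes that these sheaves form an algebraic stack with a relative good moduli space whose fibers are schemes.

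For an ample line bundle, the theorem of Gieseker, Maruyama and Simpson \cite[Theorem~4.3.7]{HuL} needs no such assumption, and it gives a projective moduli space. We prove that the same is true for a quasi-polarization $H$. Put $P_F(m)=\chi(F(mH))$. We call a sheaf $E$ of positive rank on a surface \emph{semistable} if
\[
\rk(E)\,P_F(m)\le \rk(F)\,P_E(m)\qquad\text{for every subsheaf $F\subset E$ and $m\gg0$.}
\]
For $E$ of rank zero, ranks are replaced by $H$-degrees. We do not require $E$ to be pure. If $H$ is ample, purity follows and this is the usual notion. In general $E$ may have torsion along curves of $H$-degree zero.

\begin{Thrm}\label{T:main}
Let $(\Xc\to\Kc,\Hc)$ be a family of quasi-polarized surfaces over an algebraic stack, and let $v$ be a Chern character whose Hilbert polynomial is not constant. Then the stack $\Qc$ of semistable sheaves of class $v$ is algebraic and of finite type over $\Kc$. It has a relative good moduli space $\Qc\to\Mc$, and $\Mc\to\Kc$ is proper. Over every quasi-compact open substack of $\Kc$, the theta line bundle $\Theta_N$ of Definition~\ref{D:theta} is relatively ample on $\Mc$ for $N\gg0$.
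\end{Thrm}

We do not assume that $\Hc$ is semiample, or that $\Xc\to\Kc$ is locally projective. The latter fails for the universal quasi-polarized K3 surface. Our second result contains Makarova's theorem and holds in every dimension.

\begin{Thrm}\label{T:slope}
Let $(\Xc\to\Kc,\Hc)$ be a family of quasi-polarized varieties of dimension $n\ge2$, and let $v$ be any Chern character of positive rank. The stacks $\Qc^{\mu s}\subset\Qc^{\mu ss}$ of slope stable and slope semistable sheaves of class $v$ are algebraic and of finite type over $\Kc$. The first has a relative good moduli space $\Mc^\mu$, separated and of finite type over $\Kc$, with quasi-projective fibers. If $\Qc^{\mu s}=\Qc^{\mu ss}$, then $\Mc^\mu\to\Kc$ is proper, with projective fibers.
\end{Thrm}

One might hope to obtain proper moduli spaces in general using only torsion-free sheaves. This is impossible, whatever stability condition is used.

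\begin{Thrm}\label{T:nogo}
Let $\Kc$ be the stack of complex quasi-polarized K3 surfaces of any fixed degree, and let $v$ have rank $2$, $c_1=0$ and $c_2=4$. Let $\Uc$ be an open substack of the stack of torsion-free sheaves of class $v$ which contains all Gieseker semistable sheaves on the polarized fibers. Then $\Uc$ has no relative good moduli space that is proper over $\Kc$.
\end{Thrm}

We also show that the statement of Theorem~\ref{T:main} fails for constant Hilbert polynomials and in every dimension $n\ge3$, and that $\Mc^\mu$ need not be projective over $\Kc$.

\begin{Rem}
Besides \cite{Mak}, the closest earlier work is Yoshioka's construction of moduli spaces of perverse coherent sheaves \cite{Yo}; see also \cite{NY}. For surfaces it requires $H$ to be pulled back from an ample bundle on a surface with rational singularities. Bridgeland stability conditions attached to certain contractions are constructed in \cite{TX,Vil}. Relative Bridgeland moduli spaces \cite{BLM,LLL} and their projectivity \cite{MY} concern projective families. We use none of these results. Slope stability for movable classes on a fixed variety is developed in \cite{GKP}.

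Several of our methods are adapted from the ample case. Boundedness is proved by changing the polarization, as in \cite{MW,Lan,GT}. Good moduli spaces come from the criterion of \cite{AHH}, and properness from Langton's algorithm \cite{Lang}. For projectivity we pass to quiver representations, following the idea of \cite{ACK}. The main new steps are the termination of Langton's algorithm in the presence of divisors of degree zero, a substitute for the Le Potier--Simpson estimate (Lemmas~\ref{L:excess} and~\ref{L:sections}), and a quiver built from restrictions to many curves.
\end{Rem}

\subsubsection*{Outline of the paper}
Section~\ref{S:moduli} constructs the moduli spaces and proves Theorem~\ref{T:slope}. Section~\ref{S:theta} shows that $\Theta_N$ is ample and completes the proof of Theorem~\ref{T:main}. Section~\ref{S:sharp} contains Theorem~\ref{T:nogo} and the other counterexamples.

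\subsubsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. The stack $\Kc$ is algebraic, locally of finite type over $k$, and without loss of generality connected. A \emph{family of quasi-polarized varieties} is a smooth proper morphism $f:\Xc\to\Kc$, representable by algebraic spaces, whose geometric fibers are connected projective varieties, together with a line bundle $\Hc$ that is big and nef on each of them. We write $(X,H)$ for a geometric fiber, and test stability on geometric fibers.

A \emph{Chern character} $v$ is a section of $\bigoplus_i R^{2i}f_*\mathbb Q_\ell(i)$, for example that of a K-theory class on $\Xc$. We put $r=\rk v$, and assume that some sheaf on some fiber has class $v$. A \emph{relative good moduli space} of $\Qc\to\Kc$ is a factorization through a representable morphism $\Mc\to\Kc$ that becomes a good moduli space \cite{Alp} after base change to any scheme.

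\section{Relative moduli spaces of semistable sheaves}\label{S:moduli}

The stack of coherent sheaves on the fibers of $f$ is algebraic, locally of finite presentation over $\Kc$, and has affine relative diagonal \cite[Tags~08WC, 0DLY, 0DLZ]{Stacks}. The sheaves of class $v$ form an open and closed substack. For a sheaf $F$ on a fiber, put
\[
d(F)=c_1(F)H^{n-1},\qquad \theta_\mu(F)=r\,d(F)-\rk(F)\,d(v).
\]
Torsion sheaves have $d\ge0$, because $H$ is nef.

\begin{Def}\label{D:ss}
Let $E$ be a sheaf of class $v$.
\begin{enumerate}[label=(\roman*)]
\item Let $r>0$. Then $E$ is \emph{slope semistable} (resp.\ \emph{slope stable}) if it is torsion-free and $\theta_\mu(F)\le0$ (resp.\ $<0$) for all $F\subset E$ with $0<\rk F<r$.
\item Let $n=2$ and let $P_v$ be nonconstant. Put $\alpha=\rk$ if $r>0$ and $\alpha=d$ if $r=0$, so that $\alpha(v)>0$. Define
\[
\theta(F)=\alpha(v)P_F-\alpha(F)P_v .
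\]
Then $E$ is \emph{semistable} if $\theta(F)\le0$ for all $F\subset E$. Polynomials are ordered by their values at large integers.
\end{enumerate}
\end{Def}

Statements about $\theta$ or $\Qc$ always refer to the setting of (ii). For subquotients $F$ of $E$, Riemann--Roch gives
\[
\theta(F)(m)=m\,\theta_\mu(F)+\alpha(v)\chi(F)-\alpha(F)\chi(v).
\]
The function $\theta$ is additive, so having only subsheaves with $\theta\le 0$ is preserved by extensions. This gives the following observation.

\begin{Rem}\label{R:graded}
If a semistable sheaf is filtered by subsheaves with $\theta=0$, then the associated graded sheaf is semistable.
\end{Rem}

\subsection{Constructibility and specialization}

Let $S\to\Kc$ be a morphism from a scheme of finite type over $k$. Call $S$ a \emph{stratum} if it is integral and there are a relatively very ample $A$ on $\Xc_S$ and an integer $a>0$ such that $aH-A$ is effective on every fiber. By Kodaira's lemma on the generic fiber, every integral $S$ has a dense open subset which is a stratum. By Noetherian induction, it is enough to prove constructibility and boundedness over strata. In this subsection and the next, constants are uniform over the geometric fibers of a stratum.

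The integers $H^iA^{n-i}$ are positive, since $aH^{i+1}A^{n-i-1}\ge H^iA^{n-i}$. Let $\Omega$ be one of the classes $\Omega_j=H^jA^{n-2-j}$, $0\le j\le n-2$. For $t\in[0,1]$ put $H_t=(1-t)H+tA$, so that $H_t^2\Omega\ge1$. By the Hodge index theorem and the Cauchy--Schwarz inequality, all real divisor classes $\xi,\eta$ satisfy
\begin{equation}\label{E:hodge}
\|\xi\|_t^2:=\frac{2(\xi H_t\Omega)^2}{H_t^2\Omega}-\xi^2\Omega\ge0,
\qquad |\xi\eta\,\Omega|\le\|\xi\|_t\,\|\eta\|_t .
\end{equation}
The numbers $\|A\|_t$, $\|K_X\|_t$ and $\|c_1(v)\|_t$ are bounded independently of $t$ and of the fiber.

\begin{Lem}\label{L:quot}
Let $Q$ range over the quotients of the members $E$ of a bounded family, and fix a number $c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The numbers $c_1(Q)H^iA^{n-1-i}$ are bounded below.
\item There are $\epsilon>0$ and $c'$ such that $c_1(Q)H\Omega\le c$ implies
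\[
\ch_2(Q)\Omega\ge\epsilon\,(c_1(Q)A\Omega)^2-c'.
\]
For $n=2$, the same holds with $\chi(Q)$ on the left.
\item The torsion-free $Q$ with $d(Q)\le c$ have finitely many $A$-Hilbert polynomials.
\item If $n=2$ and the sheaves $E$ have class $v$, then the $Q$ with $\theta_\mu(Q)=0$ and $\theta(Q)\le0$ have finitely many $A$-Hilbert polynomials, and give finitely many values of $\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a power $B$ of $A^{-1}$ and an integer $q$ such that every $E$ is a quotient of $B^{\oplus q}$. The partial sums of $B^{\oplus q}$ induce a filtration of the kernel of $B^{\oplus q}\to Q$ with factors $I_i\otimes B$, where the $I_i$ are ideal sheaves. Exactly $\rk Q$ of them vanish. For the others, let $D_i$ be the divisorial part of the subscheme defined by $I_i$. Then
\begin{equation}\label{E:Di}
c_1(Q)=\rk(Q)B+\sum D_i,\qquad
\ch_2(Q)=\tfrac12\rk(Q)B^2+\sum\left(BD_i-\tfrac12D_i^2\right)+\zeta,
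\end{equation}
where $\zeta$ is an effective cycle. This proves (i).

In (ii), the nonnegative numbers $D_iH\Omega$ are bounded. Put $x_i=D_iA\Omega$. By \eqref{E:hodge}, $-D_i^2\Omega\ge\epsilon_0x_i^2-O(1)$ for a fixed $\epsilon_0>0$. As $D_i$ is effective, $BD_i\Omega$ and $K_XD_i\Omega$ are $O(x_i)$. There are at most $q$ divisors and $c_1(Q)A\Omega=\sum x_i+O(1)$, so (ii) follows.

In (iii), the line bundle $\det Q\otimes B^{-\rk Q}$ is globally generated outside codimension two. So it has a member $D$ with no component in common with a chosen $Z\in|aH-A|$. Then $DZ\Omega_j\ge0$ for all $j$, which gives $DA^{n-1}\le a^{n-1}DH^{n-1}$. Thus the $A$-slope of $Q$ is bounded above, and Grothendieck's lemma \cite[Lemma~1.7.9]{HuL} says that such torsion-free quotients are bounded.

In (iv), we have $0\le\alpha(Q)\le\alpha(v)$, hence $|d(Q)|\le|d(v)|$ and $\chi(Q)\le|\chi(v)|$. By (ii), both $c_1(Q)A$ and $\chi(Q)$ are bounded.
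\end{proof}

\begin{Lem}\label{L:open}
The substacks $\Qc$, $\Qc^{\mu ss}$ and $\Qc^{\mu s}$ of the stack of coherent sheaves are open.
\end{Lem}

\begin{proof}
Take a flat family $\Ec$ of sheaves of class $v$ over $S$, and suppose first that $S$ is a stratum. Torsion-freeness is then an open condition \cite[Proposition~2.3.1]{HuL}. The remaining conditions forbid quotients $Q$ with certain values of $\rk Q$ and $P_Q$. Dividing $Q$ by its torsion does not increase $\theta_\mu(Q)$. So by Lemma~\ref{L:quot}(iii) and (iv), if a forbidden quotient exists, then one exists in a fixed finite union of projective relative Quot schemes. There the forbidden quotients form a union of connected components, whose image in $S$ is closed. This also shows that the conditions are invariant under extension of algebraically closed fields.

For general $S$, the locus where a condition fails is therefore constructible. It remains to see that it is closed under specialization. We may take the base to be a discrete valuation ring with fraction field $K$, with an offending subsheaf $F_K\subset\Ec_K$ defined over $K$. The quotient of $\Ec$ by $\Ec\cap F_K$ is flat. So the special fiber of $\Ec$ has a subsheaf with the same rank and polynomial $P$ as $F_K$, and this subsheaf is nonzero. It violates the same condition.
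\end{proof}

\subsection{Boundedness}

Put $\Delta=c_1^2-2\rk\cdot\ch_2$. We use two known results.

\begin{Fact}\label{F:bound}
\textup{(i) \cite[Theorem~3.2]{Lan}} If $t$ is rational and a torsion-free sheaf $E$ is slope semistable for the curve class $H_t\Omega$, then $\Delta(E)\Omega\ge0$.

\textup{(ii) \cite[Theorem~3.3.7]{HuL}} On the fibers of a projective morphism, the pure sheaves with a fixed $A$-Hilbert polynomial whose subsheaves have $A$-slope at most a fixed constant form a bounded family.
\end{Fact}

For torsion-free $E$, let $\mu_t(E)=c_1(E)H_t\Omega/\rk E$, and let $\delta_t(E)$ be the maximum of $\mu_t(F)-\mu_t(E)$ over nonzero $F\subset E$. For rational $t$ the maximum exists by Lemma~\ref{L:quot}(i), and so do Harder--Narasimhan filtrations.

\begin{Lem}\label{L:change}
If $\Delta(E)\Omega\le c$ and $\delta_t(E)\le c$ for some rational $t\in[0,1]$, then $\delta_1(E)$ is bounded in terms of $c$ and $\rk E$ only.
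\end{Lem}

\begin{proof}
We use induction on $\rho=\rk E$, and may assume $\delta_1(E)>0$. We first find a rational $t'\in[t,1]$ and a filtration of $E$ with at least two torsion-free $\mu_{t'}$-semistable factors $E_i$ such that $|\mu_{t'}(E_i)-\mu_{t'}(E)|\le\rho c$.

If $\delta_t(E)>0$, take $t'=t$ and the Harder--Narasimhan filtration. Otherwise consider the subsheaves $F$ with $y=\mu_1(F)-\mu_1(E)>0$. Here $y$ takes finitely many values, and $x=\mu_t(E)-\mu_t(F)\ge0$ takes values in a discrete set. So some $F$ minimizes $x/y$. Let $t'$ be the parameter with $\mu_{t'}(F)=\mu_{t'}(E)$. Then $E$ is $\mu_{t'}$-semistable, and the saturation of $F$ gives the filtration.

Put $\rho_i=\rk E_i$ and $\xi_i=c_1(E_i)/\rho_i-c_1(E)/\rho$. We have $\Delta(E)/\rho=\sum\Delta(E_i)/\rho_i-\sum\rho_i\xi_i^2$. Since $\xi_iH_{t'}\Omega$ is bounded, this gives
\[
\sum\Delta(E_i)\Omega/\rho_i+\sum\rho_i\|\xi_i\|_{t'}^2=\Delta(E)\Omega/\rho+O(1).
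\]
All terms on the left are nonnegative, so all are bounded. Now \eqref{E:hodge} bounds $\xi_iA\Omega$, and induction bounds $\delta_1(E_i)$. Finally, $\delta_1(E)\le\max_i(\delta_1(E_i)+\xi_iA\Omega)$.
\end{proof}

\begin{Lem}\label{L:bounded}
The stacks $\Qc^{\mu ss}$ and $\Qc$ are of finite type over $\Kc$.
\end{Lem}

\begin{proof}
Note that $H\Omega_{n-2}=H^{n-1}$, $A\Omega_j=H\Omega_{j-1}$ and $A\Omega_0=A^{n-1}$. Apply Lemma~\ref{L:change} with $t=0$ for $j=n-2,\dots,0$ in turn. This bounds the $A$-slopes of subsheaves of members of $\Qc^{\mu ss}$, and Fact~\ref{F:bound}(ii) applies.

Now let $E$ be semistable. If $r=0$, then $E$ is pure and its subsheaves have $\chi\le|\chi(v)|$, so Fact~\ref{F:bound}(ii) applies again. If $r>0$, let $T$ be the torsion of $E$. Every subsheaf of $T$ has $d=0$ and $\chi\le0$. Hence $T$ is zero or pure of dimension one, and $E'=E/T$ is slope semistable. Put $\xi=c_1(T)$, so that $\|\xi\|_0^2=-\xi^2$. Fact~\ref{F:bound}(i) gives
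\[
\chi(v)\le\chi(E')\le\frac{(c_1(v)-\xi)^2}{2r}-\frac{(c_1(v)-\xi)K_X}{2}+r\chi(\Oc_X)
=-\frac{\|\xi\|_0^2}{2r}+O(\|\xi\|_0+1).
\]
So $\|\xi\|_0$, $\xi A$, $\chi(E')$ and $\Delta(E')$ are bounded, and $E'$ and $T$ have finitely many $A$-Hilbert polynomials. Fact~\ref{F:bound}(ii) bounds the sheaves $T$, and together with Lemma~\ref{L:change} it bounds the sheaves $E'$. Hence it bounds their extensions.
\end{proof}

\subsection{Good moduli spaces}

For a discrete valuation ring $R$ with uniformizer $\pi$ and fraction field $K$, put
\[
\Theta_R=[\mathbb A^1_R/\Gm],\qquad \mathrm{ST}_R=\big[\Spec\big(R[s,t]/(st-\pi)\big)/\Gm\big],
\]
where $s,t$ have weights $1,-1$. Each has a unique closed point $0$.

\begin{Fact}[{\cite[Theorem~A]{AHH}}]\label{F:AHH}
Let $\mathcal Y$ be an algebraic stack of finite type with affine diagonal over $S$. Suppose that, for all $R$ over $S$, every $S$-morphism to $\mathcal Y$ from $\Theta_R\setminus0$ or $\mathrm{ST}_R\setminus0$ extends over $0$. Then $\mathcal Y$ has a good moduli space, separated and of finite type over $S$. It is proper if $\mathcal Y\to S$ satisfies the existence part of the valuative criterion.
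\end{Fact}

We also use the following properties of a good moduli space morphism \cite[4.7, 4.16, 6.6, 10.3, 12.14]{Alp}. It commutes with base change, is universally closed, and is universal for maps to algebraic spaces. Closed points of the stack have reductive stabilizers. A line bundle descends, uniquely, if and only if these stabilizers act trivially on its fibers.

\begin{Lem}\label{L:gms}
The stacks $\Qc$ and $\Qc^{\mu s}$ have relative good moduli spaces $\Mc$ and $\Mc^\mu$, which are separated and of finite type over $\Kc$.
\end{Lem}

\begin{proof}
We check the conditions of Fact~\ref{F:AHH} over $S$, following the treatment of abelian categories in \cite{AHH}.

A map $\Theta_R\setminus0\to\Qc$ is a semistable family $\Ec$ over $R$ together with a filtration of $\Ec_K$ whose associated graded is semistable. The graded pieces have $\theta\le0$ with sum zero, so all have $\theta=0$. Intersecting with $\Ec$ gives a filtration with flat factors. By Remark~\ref{R:graded}, it defines an extension $\Theta_R\to\Qc$. For $\Qc^{\mu s}$ the filtration has one nonzero factor, as stable sheaves are indecomposable, and the extension is immediate.

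A map from $\mathrm{ST}_R\setminus0$ is a pair of families $\Ec,\Ec'$ over $R$ with $\Ec_K=\Ec'_K$. Put $\Gc_i=\Ec\cap\pi^i\Ec'$. Let $t$ act on $\bigoplus\Gc_i$ by the inclusions $\Gc_{i+1}\to\Gc_i$, and $s$ by $\pi:\Gc_i\to\Gc_{i+1}$. This graded module is finitely generated and $(t,s)$ is a regular sequence on it. So it is a flat family over $\mathrm{ST}_R$ extending the given one. Its fiber at $0$ is $\bigoplus G_i$, where $G_i=\Gc_i/(\Gc_{i+1}+\pi\Gc_{i-1})$.

The images of $\Gc_i$ form a decreasing filtration of $\Ec/\pi\Ec$, and the images of $\pi^{-i}\Gc_i$ form an increasing filtration of $\Ec'/\pi\Ec'$. Both have the factors $G_i$. For $\Qc$ we get $\sum_{i\ge j}\theta(G_i)\le0$ and $\sum_{i<j}\theta(G_i)\le0$. These sums add up to zero, so both vanish, and $\bigoplus G_i$ is semistable by Remark~\ref{R:graded}. For $\Qc^{\mu s}$ we get $\theta_\mu(G_i)=0$ in the same way. The first and last nonzero $G_i$ are subsheaves of slope stable sheaves, so both have rank $r$. Thus they coincide, and $\bigoplus G_i=\Ec/\pi\Ec$.

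The resulting good moduli spaces are unique and commute with base change. Hence they descend from a smooth atlas to $\Kc$, as in \cite[\S2.3]{Mak}.
\end{proof}

\subsection{Semistable reduction}

\begin{Lem}\label{L:langton}
The morphisms $\Qc\to\Kc$ and $\Qc^{\mu ss}\to\Kc$ satisfy the existence part of the valuative criterion.
\end{Lem}

\begin{proof}
After an extension, we may assume that $R$ is a complete discrete valuation ring with algebraically closed residue field. Let $E_K$ be the given sheaf and $\Ec^0$ a flat coherent extension. For $\Qc^{\mu ss}$, replace $\Ec^0$ by $(\Ec^0)^{**}\cap E_K$, where ${}^*$ is the ordinary dual. The special fiber then embeds in that of a reflexive sheaf, so it is torsion-free.

\emph{Step 1: the algorithm.} We run Langton's algorithm first with $\vartheta=\theta_\mu$. For $\Qc$, once all subsheaves of the special fiber have $\theta_\mu\le0$, we run it again with $\vartheta=\theta$.

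Given $\Ec^i$ with special fiber $E^i$, the function $\vartheta$ attains a maximum on subsheaves of $E^i$, by Lemma~\ref{L:quot}(i) or (iv). This maximum is a nonnegative integer, and we stop if it is zero. Otherwise, let $F^i$ be the largest maximizer; it exists because a sum of maximizers is a maximizer. Put $G^i=E^i/F^i$ and $\Ec^{i+1}=\ker(\Ec^i\to G^i)$. We obtain an exact sequence
\[
0\to G^i\to E^{i+1}\to F^i\to0 .
\]
Every nonzero subsheaf of $G^i$ has $\vartheta<0$, so the maximum does not increase. For $\vartheta=\theta_\mu$ it also follows that $G^i$ is torsion-free, and that $E^{i+1}$ is torsion-free if $E^i$ is.

Suppose that the algorithm does not stop. After dropping finitely many steps, the maximum is a positive constant. Then $F^{i+1}\cap G^i=0$. We get injections $F^{i+1}\to F^i$ and $G^i\to G^{i+1}$ with the same cokernel.

\emph{Step 2: the chains stabilize.} For $\vartheta=\theta$, the quotients $E^0/F^i$ have finitely many $A$-Hilbert polynomials by Lemma~\ref{L:quot}(iv). So the decreasing chain $F^i$ stabilizes.

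For $\vartheta=\theta_\mu$, we may assume that the ranks are constant, so that $c_1(F^i)H^{n-1}$ is constant. Suppose that $c_1(F^i)H\Omega_j$ is bounded. Lemma~\ref{L:quot}(ii), applied to the quotients $(G^0)^*/(G^i)^*$, bounds $\ch_2((G^i)^*)\Omega_j$ above. Reflexive sheaves are locally free in codimension two, so
\[
\ch_2(G^i)\Omega_j\le\ch_2((G^i)^{**})\Omega_j=\ch_2((G^i)^*)\Omega_j .
\]
The sheaves $G^i$ and $E^0/F^i$ have the same Chern character. A second application of Lemma~\ref{L:quot}(ii), now to $E^0/F^i$, therefore bounds $c_1(F^i)A\Omega_j$.

By descending induction on $j$, the nondecreasing sequence $c_1(G^i)A^{n-1}$ is bounded. Hence the maps $G^i\to G^{i+1}$ are eventually isomorphisms in codimension one. The $G^i$ then lie in one reflexive hull, and the chain stabilizes.

\emph{Step 3: contradiction.} We conclude as in \cite[Theorem~2.B.1]{HuL}. After renumbering, multiplication by $\pi$ gives isomorphisms $\Ec^i/\Ec^{i+1}\to\Ec^{i+1}/\Ec^{i+2}$. So the sheaves $\Ec^0/\Ec^i$ are flat over $R/\pi^i$ and form a compatible system of quotients. By Grothendieck's existence theorem for proper algebraic spaces \cite[Tag~08BE]{Stacks}, they come from an $R$-flat quotient of $\Ec^0$ with special fiber $G^0$. Its generic fiber is a quotient of $E_K$ with $\vartheta<0$, a contradiction.
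\end{proof}

\subsection{Proof of Theorem~\ref{T:slope}}

By Lemmas~\ref{L:open}, \ref{L:bounded}, \ref{L:gms} and~\ref{L:langton}, only quasi-projectivity of the fibers remains. Fix $X$. If $E$ is slope stable and $F\subset E$ has $0<\rk F<r$, then the $H$-slope of $F$ is smaller than that of $E$ by at least $1/r^2$. The numbers $c_1(F)H^iA^{n-1-i}$ are uniformly bounded above, by Lemmas~\ref{L:bounded} and~\ref{L:quot}(i). So for one small rational $\epsilon>0$, all such $E$ are slope stable for the ample class $H+\epsilon A$. The stable sheaves for this class form a $\Gm$-gerbe over a quasi-projective scheme \cite[\S4.3]{HuL}. As $\Qc^{\mu s}_X$ is open in this gerbe, $\Mc^\mu_X$ is open in that scheme. \qed

\section{Theta line bundles and projectivity}\label{S:theta}

\subsection{Descent of determinant line bundles}

From now on $n=2$ and $P_v$ is nonconstant. Let $\Ec$ be the universal sheaf and $p:\Xc\times_\Kc\Qc\to\Qc$ the projection. For a K-theory class $u$ on $\Xc$, put $\lambda(u)=\det Rp_*(\Ec\otimes u)$.

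\begin{Lem}\label{L:descent}
If $u$ is an integral combination of powers of $\Hc$ and $\chi(v\otimes u)=0$, then $\lambda(u)$ descends to $\Mc$.
\end{Lem}

\begin{proof}
We may work over a chart $S$. Let $E$ be a closed point of $\Qc_S$. The group $\Aut E$ is reductive, and it is connected because it is open in $\Hom(E,E)$. So it suffices to consider one-parameter subgroups, that is, decompositions $E=\bigoplus E_j$. The weight on $\lambda(u)$ is $\sum j\,\chi(E_j\otimes u)$. Each summand has $\theta(E_j)=0$, so $P_{E_j}$ is a multiple of $P_v$ and $\chi(E_j\otimes u)=0$.
\end{proof}

\begin{Def}\label{D:theta}
Put $h=1-[\Hc^{-1}]$ and
\[
u_N=\begin{cases}
P_v(N)\,h^2-r\,(H\cdot H)\,[\Hc^N]&\text{if } r>0,\\
N h^2+\chi(v)\,h-d(v)&\text{if } r=0.
\end{cases}
\]
Then $\chi(v\otimes u_N)=0$. The \emph{theta line bundle} $\Theta_N$ is the descent of $\lambda(u_N)$ to $\Mc$.
\end{Def}

On a fiber $X$ we have $h^3=0$ and $[\Oc(NH)]=1+Nh+\binom{N+1}2h^2$. The terms of $u_N$ that are quadratic in $N$ cancel. Thus the restriction of $\Theta_N$ to $\Mc_X$ is an affine function of $N$, and it makes sense as a $\mathbb Q$-line bundle for rational $N$.

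\subsection{Counting sections of subsheaves}

In this subsection and the next, $X$ is the fiber over a $k$-point. Call an integral curve $C$ \emph{null} if $HC=0$. There are finitely many null curves, and their intersection matrix is negative definite. So there is an effective divisor $Z$, supported on all of them and on no other curve, with $ZC<0$ for each null $C$. By the Nakai--Moishezon criterion and Kodaira's lemma, $aH-Z$ is ample for $a\gg0$. After scaling, we may take
\[
A=aH-Z\quad\text{very ample.}
\]

\begin{Lem}\label{L:fujita}
Let $G$ range over a bounded family of sheaves on $X$. There is $l_0>0$ such that $G(lA+jH)$ is globally generated and has no higher cohomology for all $l\ge l_0$ and $j\ge0$. Moreover, $h^0(G(NH))=P_G(N)+O(1)$, uniformly in $G$ and $N\ge al_0$.
\end{Lem}

\begin{proof}
By Fujita's vanishing theorem \cite[Theorem~1.4.35]{Laz}, $\Oc(lA+jH)$ has no higher cohomology for $l\gg0$ and all $j\ge0$. The sheaves $G$ have presentations by sums of two fixed powers of $A$. On a surface this gives the vanishing for $G$, and global generation follows by Castelnuovo--Mumford regularity.

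For $N\ge al_0$, the source of $G(NH-l_0Z)\to G(NH)$ has no higher cohomology, and the kernel has dimension at most one. Hence $h^2(G(NH))=0$ and $h^1(G(NH))\le h^1(G(NH)|_{l_0Z})$. The restrictions of the $\Oc(NH)$ to the curve $l_0Z$ have degree zero on every component, so they form a bounded family. Thus the last number is bounded.
\end{proof}

For a subsheaf $F$ of a semistable sheaf $E$ of class $v$, put
\[
e_N(F)=h^0(F(NH))-\alpha(F)P_v(N)/\alpha(v).
\]
In the next lemma it is essential that $c_0$ does not depend on $c$.

\begin{Lem}\label{L:excess}
Let $r>0$. There is a constant $c_0$ with the following property. For every $c$ there are $c'$ and $N_0$ such that, whenever $N\ge N_0$, $E$ is semistable, $F\subset E$ and $e_N(F)\ge-c$, we have
\[
e_N(F)\le c_0,\qquad\theta_\mu(F)=0,\qquad c_1(E/F)A\le c'.
\]
\end{Lem}

\begin{proof}
The implied constants below do not depend on $c$, $N$, $E$ or $F$. Put $Q=E/F$ and $\rho=\rk Q$, and take $B$ and $D_i$ as in \eqref{E:Di}. For an effective divisor $D$, put
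\[
\phi(D)=h^0(B+NH)-h^0(B+NH-D).
\]
The number $h^0(E(NH))-h^0(F(NH))$ is at least the rank of $H^0(B(NH)^{\oplus q})\to H^0(Q(NH))$. By the filtration of the kernel, this rank is at least $\rho\,h^0(B+NH)+\sum\phi(D_i)$. Lemma~\ref{L:fujita} now gives
\begin{equation}\label{E:excess}
e_N(F)\le N\rho\,\big(d(v)/r-BH\big)-\sum\phi(D_i)+O(1).
\end{equation}
For $N\ge c$, it follows that $\phi(D_i)\le\gamma N$ with $\gamma$ independent of $c$. Write $D_i=D_i^++D_i^0$, where $D_i^0$ consists of the null components.

\emph{Step 1: the divisors $D_i^+$ are bounded.} Let $D=D_i^+$ and $\delta=DA$. Write $N=aw+j$ with $0\le j<a$, and take $l_0$ for $B$ as in Lemma~\ref{L:fujita}. Then
\[
B+NH-(w-l_0)A=(B+l_0A+jH)+wZ
\]
has a section which is a nonzerodivisor on $D$. So $\phi(D)$ is at least the value at $w-l_0$ of the Hilbert function of $D$, embedded by $A$. The first difference of this function in degree $l$ is at least the Hilbert function of a general hyperplane section, hence at least $\min(l+1,\delta)$. Thus
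\[
\gamma N\ge\phi(D_i)\ge\phi(D)\ge\sum_{l=0}^{w-l_0}\min(l+1,\delta).
\]
For large $N$ this forces $\delta\le a\gamma+1$. So the line bundles $B-D_i^+$ lie in a bounded family independent of $c$. Let $l_1$ be its constant from Lemma~\ref{L:fujita}. That lemma also gives $\phi(D_i^+)=N\,D_iH+O(1)$.

\emph{Step 2: the null components.} Let $C$ be a null curve. For $l_1\le l\le N/a$, the bundle $B-D_i^++NH-lZ$ is globally generated. So $B-D_i^++NH$ has a section vanishing to order exactly $l\mult_CZ$ along $C$. The sections with $l\mult_CZ<\mult_CD_i$ are linearly independent modulo those that vanish on $D_i^0$. Let $y$ be the largest number of such $l$, over all $i$ and $C$, with $y=0$ if there are none. Then
\[
\sum\phi(D_i)\ge N\sum D_iH+y-O(1).
\]
Since $d(Q)=\rho BH+\sum D_iH$, the inequality \eqref{E:excess} becomes
\[
-c\le e_N(F)\le N\theta_\mu(F)/r-y+c_0,
\]
with $c_0$ independent of $c$. The integer $\theta_\mu(F)$ is at most zero. So $e_N(F)\le c_0$ and $y\le c+c_0$, and $\theta_\mu(F)=0$ for large $N$. Once $N/a>l_1+c+c_0+1$, the bound on $y$ bounds all multiplicities of the $D_i^0$. By \eqref{E:Di}, it bounds $c_1(Q)A$.
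\end{proof}

If $r=0$, we instead choose $c_0$ with $e_0(F)\le h^0(E)+|\chi(v)|\le c_0$ for all semistable $E$ and $F\subset E$. In both cases, fix an integer $m>c_0$ which is at least the constant $l_0$ for the family of semistable sheaves. If $r=0$, we also require $d(v)mA+\chi(v)H$ to be ample. Put
\[
L=mA+NH,\qquad\sigma(F)=\chi(F(L))-\theta(F)(N)/\alpha(v),
\]
where $N$ is sufficiently large if $r>0$, and $N=0$ if $r=0$.

\begin{Lem}\label{L:sections}
Let $E$ be semistable, and let a subspace $V'\subset H^0(E(L))$ generate the subsheaf $F(L)$. Then $\dim V'\le\sigma(F)$. If equality holds, then $\theta(F)=0$ and $V'=H^0(F(L))$.
\end{Lem}

\begin{proof}
Suppose $\dim V'\ge\sigma(F)$, and put $F'=F(NH)$. We claim that
\begin{equation}\label{E:claim}
e_N(F)\le c_0,\qquad\theta_\mu(F)=0,\qquad H^1(F'(-A)|_\Gamma)=0\ \text{ for general }\Gamma\in|A|.
\end{equation}
This is clear if $r=0$. If $r>0$, take a general $\Gamma'\in|mA|$, of genus $g$. The sheaf $F(L)|_{\Gamma'}$ is globally generated of rank at most $r$, so it has $h^1\le rg$. The restriction sequence gives
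\[
h^0(F')\ge\dim V'-\big(\chi(F(L))-P_F(N)\big)-rg,
\]
and hence $e_N(F)\ge-rg$. Lemma~\ref{L:excess} with $c=rg$ gives the first two assertions, and it bounds the degrees $D_iA$ in \eqref{E:Di} independently of $N$. For general $\Gamma$, the sheaf $F|_\Gamma$ is a quotient of a successive extension of the line bundles $B(-D_i)|_\Gamma$. As $HA>0$, the third assertion holds for all $N$ beyond a uniform bound.

We now use Mumford's regularity argument \cite[Lecture~14]{Mum}. By \eqref{E:claim}, for $j\ge0$ we have $H^2(F'(jA))=0$ and an exact sequence
\[
H^0(F'(jA))\to H^0(F'(jA)|_\Gamma)\to H^1(F'((j-1)A))\to H^1(F'(jA))\to0 .
\]
Since $F'|_\Gamma$ is $0$-regular, if the first map is surjective for one $j\ge0$, then it is surjective for all larger $j$. By Serre vanishing, $h^1(F'(jA))$ therefore decreases strictly until it reaches zero. Put $\tau=\theta(F)(N)/\alpha(v)$. Then
\[
e_N(F)=h^1(F')+\tau,\qquad h^0(F(L))-\sigma(F)=h^1(F'(mA))+\tau .
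\]
If $h^1(F'(mA))>0$, we get $h^0(F(L))-\sigma(F)\le c_0-m<0$, contrary to our assumption. Thus
\[
0\le\dim V'-\sigma(F)\le h^0(F(L))-\sigma(F)=\tau .
\]
The polynomial $\theta(F)$ is constant by \eqref{E:claim}, so $\tau\le0$ by semistability. Equality holds throughout.
\end{proof}

\subsection{The theta line bundle is fiberwise ample}

We choose a very ample $A'$, an integer $\beta>0$, and on each smooth $\Gamma\in|A'|$ a direct sum $G$ of line bundles, with degrees independent of $\Gamma$. We require the following for all semistable $E$ and all $F\subset E$.
\begin{enumerate}[label=(\alph*)]
\item The curve $\Gamma$ contains no associated point of $E$.
\item Each summand of $G$ has degree greater than $c_1(E(L))\Gamma+2g(\Gamma)$.
\item $\chi(F(L)\otimes G)=\beta\sigma(F)$.
\end{enumerate}

If $r>0$, Riemann--Roch gives $\sigma(F)=m\,c_1(F)A+\kappa\rk F$, where $r\kappa\in\mathbb Z$ and $\kappa=N^2H^2/2+O(N)$. Take $A'=A$ and $\beta=r$. Let $G$ have $mr$ summands, whose degrees differ by at most one, with $\chi(G(L))=r\kappa$. Then (c) holds. The degrees grow quadratically in $N$, so (b) holds for large $N$. The associated points of $E$ are generic points of $X$ or of null curves, so (a) holds.

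If $r=0$, then $\sigma(F)=c_1(F)(mA+\chi(v)H/d(v))$. Take $A'=\beta(mA+\chi(v)H/d(v))$, with $\beta$ so large and divisible that $A'$ is very ample and $A'A>c_1(v)A$. Then (a) holds because $E$ is pure. Any line bundle $G$ of sufficiently large degree satisfies (b) and (c).

\begin{Lem}\label{L:curve}
Let $V'$ and $F$ be as in Lemma~\ref{L:sections}, and suppose that $\Gamma$ contains no associated point of $E/F$. Then the image of $V'\otimes H^0(G)\to H^0(E(L)\otimes G)$ is $H^0(F(L)\otimes G)$ and has dimension $\beta\sigma(F)$. The kernel generates the sheaf $\ker(V'\otimes G\to E(L)\otimes G)$.
\end{Lem}

\begin{proof}
The map $F|_\Gamma\to E|_\Gamma$ is injective. Let $J$ be the kernel of $V'\otimes\Oc_\Gamma\to F(L)|_\Gamma$. Since $(E/F)(L)$ is globally generated, $\deg J\ge-c_1(E(L))\Gamma$. Subsheaves of $J$ have degree at most zero, so its quotients have degree at least $\deg J$. By (b) and Serre duality, $H^1(J\otimes G(-x))=0$ for all $x\in\Gamma$. Thus $J\otimes G$ is globally generated and has no $H^1$. The quotient $F(L)\otimes G$ of $V'\otimes G$ has no $H^1$ either, and (c) gives the dimension.
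\end{proof}

Consider the quiver with vertices $0,1,\dots,s$ and finitely many arrows, each going from $0$ to some $i>0$. Fix dimensions $\dim W_i=\beta\dim V$. Give a subrepresentation $(V',W_i')$ of $(V,W_i)$ the \emph{weight} $s\beta\dim V'-\sum\dim W_i'$.

\begin{Fact}[{\cite[\S\S3--4]{King}}]\label{F:king}
The stack of representations with no subrepresentation of positive weight has a projective good moduli space. A positive power of $(\det V)^{-s\beta}\otimes\bigotimes\det W_i$ descends to an ample line bundle on it. Its closed points are the isomorphism classes of those representations in which every subrepresentation of weight zero is a direct summand.
\end{Fact}

\begin{Lem}\label{L:ample}
The fiber $\Mc_X$ is a projective scheme, and $\Theta_N$ is ample on it for all large $N$.
\end{Lem}

\begin{proof}
\emph{Step 1: the quiver.} Let $V$ be a vector space of dimension $\chi(v(L))$. Consider the sheaves $E/F$ of Lemma~\ref{L:sections}. Consider also the sheaves $E'(L)/\psi'(\ker\psi)$, where $\psi:V\otimes\Oc\to E(L)$ and $\psi':V\otimes\Oc\to E'(L)$ are surjections and $E,E'$ are semistable. Together they form a bounded family, so each has at most $b$ associated points for some fixed $b$.

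Take $s>2b(\beta\dim V+1)$ distinct smooth curves $\Gamma_i\in|A'|$, no three through a point, with their bundles $G_i$. For each of the above sheaves, at most $2b$ of the curves contain an associated point. Use a basis of $H^0(G_i)$ as the set of arrows from $0$ to $i$, and put
\[
\Phi(E)=\big(H^0(E(L)),\ H^0(E(L)\otimes G_i)\big).
\]
By (a) and the vanishing of higher cohomology, this construction works in families.

\emph{Step 2: semistability.} Let $(V',W_i')$ be a subrepresentation of $\Phi(E)$, and let $V'$ generate $F(L)$. If $\dim V'<\sigma(F)$, then the integer $\beta\sigma(F)$ is at least $\beta\dim V'+1$. By Lemma~\ref{L:curve}, the weight is at most
\[
s\beta\dim V'-(s-2b)(\beta\dim V'+1)<0 .
\]
Otherwise, equality holds in Lemma~\ref{L:sections}. Then $F\oplus E/F$ is semistable, so by (a), Lemma~\ref{L:curve} applies to every $\Gamma_i$. The weight is then at most zero, with equality only if the subrepresentation is $\Phi(F)$. Hence $\Phi$ induces a morphism from $\Mc_X$ to the projective scheme of Fact~\ref{F:king}.

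\emph{Step 3: this morphism is finite.} Let $E$ be a closed point of $\Qc_X$, and let $F\subset E$ have $\theta(F)=0$. Then $E$ specializes to $F\oplus E/F$, so the two are isomorphic. By counting dimensions, $\Hom(E,F)\to\Hom(F,F)$ is surjective, so $F$ is a direct summand. By Step~2, every subrepresentation of $\Phi(E)$ of weight zero is a direct summand.

So if two closed points $E,E'$ have the same image, then $\Phi(E)\cong\Phi(E')$. Use this isomorphism to identify both spaces of sections with $V$, and let $\psi,\psi'$ be the evaluation maps. By the last assertion of Lemma~\ref{L:curve}, their restrictions to each $\Gamma_i$ have the same kernel. So $I=\psi'(\ker\psi)$ maps to zero in every $E'(L)|_{\Gamma_i}$. Some $\Gamma_i$ contains no associated point of $E'(L)/I$, and for it we get $I|_{\Gamma_i}=0$. As $\Gamma_i$ is ample, $I$ has finite support, so $I=0$ by semistability. Thus $E$ surjects onto $E'$, and $E\cong E'$.

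The morphism is therefore injective on closed points. Since $\Mc_X$ is proper by Lemma~\ref{L:langton}, it is finite. So $\Mc_X$ is projective, and a power of $\lambda(u')$ descends to an ample line bundle on it, where
\[
u'=\sum_i[G_i(L)]-s\beta[\Oc(L)]\in K_0(X).
\]

\emph{Step 4: comparison with $\Theta_N$.} A class in $K_0(X)$ with rank zero, trivial determinant and $\chi=0$ is a sum of differences $[\Oc_x]-[\Oc_y]$. The bundle $\lambda([\Oc_x]-[\Oc_y])$ is the pullback of $\mathcal P_x\otimes\mathcal P_y^{-1}$ along $\det:\Qc_X\to\Pic X$, where $\mathcal P$ is a Poincar\'e bundle. This map factors through $\Mc_X$, and $\mathcal P_x\otimes\mathcal P_y^{-1}$ is algebraically trivial. So such classes do not affect ampleness.

If $r>0$, then $u'$ has rank $-sr$ and determinant $-srNH$. The class $(H\cdot H)u'-su_N$ has rank zero and trivial determinant. It is orthogonal to $v$, so it has $\chi=0$. Thus $\Theta_N$ is ample, and $N$ was any sufficiently large integer.

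If $r=0$, then $d(v)u'-s\beta u_{N'}$ has rank zero and trivial determinant for all $N'$. It has $\chi=0$ for a unique rational $N'$. This $N'$ is independent of $s$ and tends to infinity with $\deg G$. So $\Theta_{N'}$ is ample for arbitrarily large $N'$. As it is affine in $N'$, it is ample for all large $N'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:open}, \ref{L:bounded}, \ref{L:gms} and~\ref{L:langton}, the stack $\Qc$ is of finite type over $\Kc$ and has a proper relative good moduli space $\Mc$. Let $S\to\Kc$ be a chart of finite type. On a proper algebraic space over $S$, a line bundle that is ample on one fiber is relatively ample over a neighborhood \cite[Tag~0D3A]{Stacks}. Let $U_N\subset S$ be the open set over which $\Theta_N$ is ample. By Lemma~\ref{L:ample}, each closed point lies in $U_N$ for all large $N$. On each fiber $\Theta_N$ is affine in $N$, so convexity of the ample cone gives $U_N\subset U_{N+1}$. By quasi-compactness, $U_N=S$ for $N\gg0$.
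\end{proof}

\section{Sharpness of the results}\label{S:sharp}

\subsection{Torsion cannot be avoided}

\begin{proof}[Proof of Theorem~\ref{T:nogo}]
Let $2e$ be the degree. Every even lattice of signature $(1,2)$ is the Picard lattice of a K3 surface \cite[Corollary~2.9]{Mor}. Take $X_0$ with Picard lattice $\langle2e\rangle\oplus\langle-2\rangle^{\oplus2}$ and orthogonal basis $H,C_1,C_2$. After reflections and changes of sign, $H$ is nef and the $C_i$ are effective. Put $\xi=C_1+C_2$.

Let $S$ be a smooth irreducible base of a versal deformation of $(X_0,H,\xi)$. The sublattice $\langle H,\xi\rangle=\langle2e\rangle\oplus\langle-4\rangle$ is primitive, so it is the Picard lattice of a very general fiber. It has no $(-2)$-class orthogonal to $H$, so $H$ is ample on the generic fiber. There $E=\Oc(\xi)\oplus\Oc(-\xi)$ is Gieseker semistable of class $v$.

Suppose that $\Uc$ has a proper relative good moduli space. Then $\Uc_S\to S$ is closed, so $E$ specializes to a closed point $E_0$ of $\Uc_S$ that lives on $X_0$. By semicontinuity and Serre duality, there are nonzero maps $E_0\to\Oc(-\xi)$ and $\Oc(\xi)\to E_0$. As $\xi$ is effective on $X_0$, we can form the composition
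\[
\varphi:E_0\to\Oc(-\xi)\to\Oc(\xi)\to E_0 .
\]
The last two maps are injective because $E_0$ is torsion-free, so $\varphi\ne0$. Since $\Hom(\Oc(\xi),\Oc(-\xi))=0$, we have $\varphi\psi\varphi=0$ for every endomorphism $\psi$. So $\varphi$ generates a nonzero two-sided ideal $J$ with $J^2=0$. Then $1+J$ is a nontrivial normal unipotent subgroup of $\Aut E_0$. This contradicts the reductivity of the stabilizer of a closed point.
\end{proof}

\subsection{Limits of the main theorem}

\begin{Rem}
The universal quasi-polarized K3 surface is not projective over any neighborhood of a point where $H$ is not ample. Indeed, a very general nearby fiber has Picard rank one, so every line bundle on the family is fiberwise numerically proportional to $H$. This family is the moduli space of sheaves with the Chern character of a point. So Theorem~\ref{T:main} does not extend to constant Hilbert polynomials.

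The same family is $\Mc^\mu$ for the class of the ideal sheaf of a point. So even under Makarova's hypothesis, $\Mc^\mu$ need not be projective over $\Kc$, and it can differ from $\Mc$. A slope stable sheaf need not even be semistable: the ideal sheaf of two points on a null $(-2)$-curve $C$ has the quotient $\Oc_C(-2)$, whose Hilbert polynomial is $-1$.
\end{Rem}

\begin{Rem}
The inequality defining semistability makes sense for $n\ge3$, but Theorem~\ref{T:main} is then false. Let $X'$ be the blow-up of $\mathbb P^2$ at a point, with exceptional curve $C$. Let $g:X=X'\times\mathbb P^{n-2}\to\mathbb P^2\times\mathbb P^{n-2}$ be the contraction, and let $H$ be the pullback of an ample bundle. Then $P_F=P_{g_*F}-P_{R^1g_*F}$.

Put $T_j=\Oc_C(-1)\boxtimes\Oc(j)$, so that $P_{T_j}=0$. Subsheaves of $T_j$ have $g_*=0$, and quotients of $\Oc_X$ have $R^1g_*=0$. Hence all the sheaves $\Oc_X\oplus T_j\oplus T_{-j}$ are semistable. They have the same Chern character and do not form a bounded family. We do not know whether a different notion of semistability gives projective relative moduli spaces in higher dimensions.
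\end{Rem}

\end{document}
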